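# The sharp logarithmic stability exponent in the Gel'fand inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two bounded potentials in dimension $d\ge3$ whose Dirichlet-to-Neumann maps at energy $E\ge 0$ are at distance $\delta$. Suppose that their difference has $m$ derivatives in $L^p$, where $1\le p\le\infty$. We bound its $L^p$ norm by a Hölder term plus $C(\sqrt E+\ln(3+\delta^{-1}))^{-m}$. Real radial examples show that the second term has the optimal order in both $\delta$ and $E$. For $d=3$ and $p=2$, this replaces the exponent $2m/3$ of Isaev and Novikov by the sharp exponent $m$.

## 1. Introduction

Let $D\subset\mathbb R^d$, $d\ge3$, be a bounded Lipschitz domain. Fix $L\ge1$ with $\overline D\subset B:=B(0,L)$. Let $v_1,v_2\in L^\infty(D)$ be real or complex potentials, extended by zero, with $\|v_j\|_\infty\le N$. Put
$$w=v_2-v_1 .$$
All smoothness norms of $w$ are taken on $\mathbb R^d$.

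Assume that $E\in\mathbb R$ is not a Dirichlet eigenvalue of $-\Delta+v_j$ in $D$, and let $\Phi_{v_j}$ be the Dirichlet-to-Neumann map of $-\Delta+v_j-E$. Our results hold for both of the following choices of the data distance $\delta$ and an accompanying exponent $\alpha$:

- $\delta=\|\Phi_{v_2}-\Phi_{v_1}\|_{H^{1/2}(\partial D)\to H^{-1/2}(\partial D)}$ and $\alpha=2$;
- $\delta=\|\Phi_{v_2}-\Phi_{v_1}\|_{L^\infty(\partial D)\to L^\infty(\partial D)}$ and $\alpha=d-3$, when $\partial D\in C^2$.

We seek the largest exponent $s$ for which $\|w\|_p\lesssim(\ln(3+\delta^{-1}))^{-s}$ under an a priori bound on $m$ derivatives of $w$.

### Previous results

Logarithmic stability is due to Alessandrini [A]. The best exponents we know of are the following.

**When only the difference is smooth.** For $d=3$, Isaev and Novikov [IN14, Theorem 1.1] proved
$$\|w\|_2\lesssim \Lambda\,\delta^\tau+(1+N)^{4m/3}\Lambda^{-2m/3}\|w\|_{H^m},\qquad \Lambda^2=c_1E+c_2(1-\tau)^2\ln^2(3+\delta^{-1}).\tag{1}$$
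Their Theorem 1.2 gives the exponent $(m-3)/3$ in $L^\infty$ when $\|w\|_{W^m}:=\|(1+|\xi|^2)^{m/2}\hat w\|_\infty$ is bounded.

Recently Liimatainen, Salo and Trad [LST] treated band-limited and analytic differences on a cube. They recover Fourier modes up to order $(\sqrt E)^{2/d}$ and $|\ln\delta|^{2/d}$, respectively. This is the same power $2/d$ that appears in (1).

**When both potentials are smooth.** For $v_j\in W^{m,1}$, Novikov [N] obtained the exponent $m-3$ in $L^\infty$ for $d=3$, $E=0$. The energy-dependent estimate of [IN12] has exponent $(m-d)/d$ for all $d\ge3$. For $d=3$ and $v_j\in H^m$ with $m>3/2$, Isakov, Nagayasu, Uhlmann and Wang [INUW] obtained the exponent $2m-3$ in $H^{-m}$. By interpolation this gives $m-3/2$ in $L^2$.

**Obstructions.** For $C^m$ potentials and $p=\infty$, Mandache [M] showed that $s\le m$ for complex potentials and $s\le m(2d-1)/d$ for real ones. See [KRS] for general geometries and [I], [KUW] for high energies.

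### New results

Fix a smooth radial function $0\le\chi\le1$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $P_R$ be the Fourier multiplier $\chi(\xi/R)$. Put
$$\gamma=\max(1/p,\,1-1/p).$$
Unprimed constants $C,c>0$ depend only on $d,D,L$.

**Theorem 1.** Let $\rho\ge0$, $E\ge-\rho^2/2$, $\Lambda=(E+\rho^2)^{1/2}$ and $R\ge1$. Then
$$\|w\|_p\le C(1+N)^2R^{d\gamma}\Lambda^\alpha e^{2L\rho}\,\delta+2\|w-P_Rw\|_p\tag{2}$$
in each of the following cases:

- **(a)** $p=2$ and $R\le c\Lambda/(1+N)$;
- **(b)** $1\le p\le\infty$, $E\ge0$, $\Lambda\ge C(1+N)^{2d+5}$ and $R\le c\Lambda/(1+N)$;
- **(c)** $1<p<\infty$, $E\ge0$, $\Lambda\ge\Lambda_0(d,D,L,N,p)$ and $R\le\Lambda/32$.

Thus frequencies up to order $\Lambda$ are resolved, rather than $\Lambda^{2/d}$. In case (c) the resolution does not depend on $N$.

**Corollary 2.** Let $\delta>0$ and $0<\tau\le1$. Put $\rho=\frac{1-\tau}{2L}\ln(3+\delta^{-1})$, assume $E>-\rho^2/2$, and put $\Lambda=(E+\rho^2)^{1/2}$.

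**(i)** For $m>0$ and $0<R\le\max(1,c\Lambda/(1+N))$,
$$\|w\|_2\le C(1+N)^2R^{d/2}\Lambda^\alpha\delta^\tau+2R^{-m}\|w\|_{H^m}.\tag{3}$$

**(ii)** Let $E\ge0$, $1\le p,q\le\infty$ and $s:=m-d(1/q-1/p)_+>0$. With $C'$ depending also on $N,m,p,q$,
$$\|w\|_p\le C'\Lambda^{d+\alpha}\delta^\tau+C'\Lambda^{-s}\|w\|_{B^m_{q,\infty}}.\tag{4}$$
For $p=\infty$ and $s=m-d>0$, the Besov norm may be replaced by $\|w\|_{W^m}$.

Take $d=3$ and $\alpha=0$, the setting of [IN14]. The choice $R=c(1+N)^{-4/3}(E+\rho^2/2)^{1/3}$ in (3) gives back (1). The choice $R=c\Lambda/(1+N)$ gives
$$\|w\|_2\le C(1+N)^{1/2}\Lambda^{3/2}\delta^\tau+2\Big(\frac{1+N}{c\Lambda}\Big)^{m}\|w\|_{H^m}.$$

At fixed $E$, estimate (4) with $\tau=1/2$ gives the logarithmic exponent $s$. A fixed negative $E$ can be absorbed into the potentials. In particular:

| Bound on $w$ | Error norm | Exponent in [IN14] ($d=3$) | Exponent here ($d\ge3$) |
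|---|---|---|---|
| $H^m$ | $L^2$ | $2m/3$ | $m$ |
| $W^m$ or $W^{m,1}$ | $L^\infty$ | $(m-3)/3$ | $m-d$ |
| $C^m$ | $L^\infty$ | not treated | $m$ |

All exponents in the last column are optimal, by the next theorem.

**Theorem 3.** Let $D$ be the unit ball and let $m,p,q,s$ be as in Corollary 2(ii). If $q<p$, assume also that $m\ge d/q$. For each $\varepsilon_0\in(0,1)$ there is $c'=c'(d,m,p,q,\varepsilon_0)>0$ with the following property.

Let $E\ge0$ have distance at least $\varepsilon_0$ from the Dirichlet spectrum of $-\Delta$, and let $0<\varepsilon<1$. Then there is $v\in C_c^\infty(B(0,1/4))$ such that
$$\|v\|_\infty\le\varepsilon_0/2,\qquad \|v\|_{B^m_{q,1}}\le1,\qquad \|\Phi_v-\Phi_{-v}\|\le\varepsilon\ \text{ in both norms},$$
$$\|v\|_p\ge c'\big(\sqrt E+\ln(3+\varepsilon^{-1})\big)^{-s}.$$
If $q\ge p$, then $v$ can be taken real and radial.

The ball has $O(T)$ distinct Dirichlet eigenvalues below $T$, so for small $\varepsilon_0$ the theorem applies to arbitrarily large $E$. For $q<p$ our examples are complex-valued. We do not claim that the polynomial factors in the Hölder terms are optimal.

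Finally, we improve the modulus $\exp(-c|\ln\delta|^{2/d})$ of [LST, Theorem 1.2] to a Hölder modulus.

**Corollary 4.** Let $D=(-\pi,\pi)^d$ and $E=0$. Suppose that $w|_D$ is periodic and analytic, with $|\hat w(k)|\le Me^{-a|k|}$ for $k\in\mathbb Z^d$ and some $a>0$. Then $\|w\|_2\le C'\delta^{c'}$, where $C',c'>0$ depend only on $d,N,M,a$.

### Method and credit

We use the exponential solutions of Faddeev [F] and Sylvester–Uhlmann [SU]. As in [IN14], an error proportional to $\|w\|$ is absorbed into the left-hand side. The loss in (1) comes from bounding that error separately at each frequency. We instead bound it as an operator acting on $w$, using orthogonality along spheres of wave vectors (Section 3). For $p\ne2$ the term linear in $v_j$ needs an additional cancellation (Section 4).

Averaging over the parameters of the solutions is an idea of Haberman and Tataru [HT]. Superpositions over the same spheres were used by Chen, Jiang, Liu and Tao [CJLT] to prove uniqueness for rough conductivities. Section 6 combines Mandache's spherical harmonic method [M] with the Borsuk–Ulam theorem, used as in the theory of nonlinear widths.

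**Notation.** We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$. We identify radial functions with their profiles.

The Wiener norm of $h=\hat H$ is $\|h\|_{\mathcal W}=\|H\|_1$. It is invariant under invertible linear changes of variable. On $\mathbb R^{d'}$ it satisfies $\|h\|_{\mathcal W}\le C\|h\|_{H^k}$ for $k>d'/2$.

## 2. Two families of solutions

Let $\kappa\ge16$ and $b\in\mathbb R^d$ satisfy $\kappa^2=E+|b|^2$. We consider two cases.

- **Real family:** $b=0$ and $\Sigma=S^{d-1}$.
- **Complex family:** $b=|b|\omega$ with $\kappa/2\le|b|\le2\kappa$, and $\Sigma=S^{d-1}\cap\omega^\perp$.

Put $n=\dim\Sigma$ and $\ell=d-n$. Thus $\ell=1$ in the real case and $\ell=2$ in the complex case. Let $d\theta$ be the uniform probability measure on $\Sigma$, and set
$$e_\theta(x)=e^{i\kappa\theta\cdot x},\qquad \mathcal E_rg(x)=\int_\Sigma e^{ir\theta\cdot x}g(\theta)\,d\theta,\qquad \mathcal E=\mathcal E_\kappa .$$

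For every ball $B(x,t)$ we have the classical estimate
$$\|\mathcal E_rg\|_{L^2(B(x,t))}\le Ct^{\ell/2}r^{-n/2}\|g\|_{L^2(\Sigma)}.\tag{5}$$
To see it, split $\Sigma$ into finitely many graphs of bounded slope over $n$ coordinates. Apply Plancherel's theorem in those coordinates, and integrate the other $\ell$ coordinates over intervals of length $2t$.

Let $Y$ be the space $L^\infty(B)$ with the norm
$$\|f\|_Y=\|f\|_{L^\infty(B)}+\kappa^{n/2}\sup_{x\in\mathbb R^d,\ t>0}t^{-1/2}\|f\|_{L^2(B\cap B(x,t))}.$$
The supremum may be restricted to $t\le L$. Multiplication by $v_j$ has norm at most $N$ on $Y$. By (5) and the definition,
$$\|\mathcal Eg\|_Y\le C\|g\|_2,\qquad \|f\|_{L^2(B)}\le C\kappa^{-n/2}\|f\|_Y,\qquad \|e_\theta\|_Y\le C\kappa^{n/2}.\tag{6}$$

The operator $e^{b\cdot x}(-\Delta-E)e^{-b\cdot x}$ has symbol
$$Q_b(\xi)=|\xi|^2+2ib\cdot\xi-\kappa^2,$$
which vanishes on $\kappa\Sigma$. In the complex case let $G_b$ be the Fourier multiplier $1/Q_b$. In the real case let $G_0=(-\Delta-\kappa^2-i0)^{-1}$. We apply these operators to functions on $B$ extended by zero, and restrict the result to $B$.

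**Lemma 5.** The norm of $G_b$ is at most $C/\kappa$ both on $L^2(B)$ and on $Y$.

*Proof.* It suffices to prove
$$\|G_bf\|_{L^2(B\cap B(x,t))}\le C\kappa^{-1}t^{1/2}\|f\|_2\qquad(1/\kappa\le t\le L),\tag{7}$$
$$\|G_bf\|_{L^\infty(B)}\le C\kappa^{-1}\|f\|_Y.\tag{8}$$
Indeed, (6) and (7) control the radii $t\ge1/\kappa$ in the $Y$ norm. Smaller radii are controlled by (8), because then $\kappa^{n/2}t^{(d-1)/2}\le1$.

*Real family.* The Agmon–Hörmander estimate [AH] states that
$$\|(-\Delta-1-i0)^{-1}f\|_{L^2(B(0,t))}\le C(tT)^{1/2}\|f\|_2$$
if $t,T\ge1$ and $f$ is supported in $B(0,T)$. Translation and scaling give (7).

The kernel of $G_0$ is bounded by $C|x|^{2-d}$ for $|x|\le1/\kappa$, and by $C\kappa^{(d-3)/2}|x|^{-(d-1)/2}$ otherwise. Hence
$$\|G_0f\|_{L^\infty(B)}\le C\kappa^{-2}\|f\|_\infty+C\kappa^{(d-3)/2}\|f\|_2,$$
and (8) follows from (6).

*Complex family.* Write $\xi=r\theta+u\omega$ with $r\ge0$ and $\theta\in\Sigma$. Put $d_\kappa(\xi)=((r-\kappa)^2+u^2)^{1/2}$. We have
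$$|Q_b|\asymp\big||\xi|-\kappa\big|(|\xi|+\kappa)+\kappa|u|,\qquad |r-\kappa|\le\big||\xi|-\kappa\big|+|u|.$$
It follows that $|Q_b|\asymp d_\kappa(\kappa+d_\kappa)$.

Decompose $1/Q_b=\sum_\lambda M_\lambda+M_\infty$, where $\lambda$ runs over the powers of two in $[1,\kappa/4]$ and
$$M_1=\chi(d_\kappa)/Q_b,\qquad M_\lambda=\varphi(d_\kappa/\lambda)/Q_b\quad(\lambda\ge2).$$
Let $g_\lambda$ and $g_\infty$ be the corresponding convolution kernels.

The last piece satisfies $|\nabla^jM_\infty|\le C_j(\kappa+|\xi|)^{-2-j}$. Summing Wiener norms over dyadic shells gives $\|g_\infty\|_1\le C\kappa^{-2}$. So this piece satisfies (7) and (8).

On the support of $M_\lambda$ we have $r\asymp\kappa$, and $\iint|M_\lambda|\,dr\,du\le C\lambda/\kappa$. In cylindrical coordinates,
$$g_\lambda*f=c_d\iint M_\lambda(r,u)\,r^{d-2}e^{iu\omega\cdot x}\,\mathcal E_r\mathcal E_r^*(e^{-iu\omega\cdot x}f)\,dr\,du .$$
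Estimate (5) and its dual therefore give
$$\|g_\lambda*f\|_{L^2(B(x,t))}\le C\kappa^{-1}\lambda t\|f\|_2,\qquad \|g_1*f\|_\infty\le C\kappa^{n/2-1}\|f\|_2\le C\kappa^{-1}\|f\|_Y.$$

For $\lambda\ge2$ we also have $|M_\lambda|+\lambda|\nabla M_\lambda|\le C/(\kappa\lambda)$. In particular $\|g_\lambda*f\|_2\le C(\kappa\lambda)^{-1}\|f\|_2$. Since $\sum_\lambda\min(\lambda t,\lambda^{-1})\le Ct^{1/2}$, we obtain (7).

The support of $M_\lambda$ has measure at most $C\kappa^n\lambda^2$. By Plancherel's theorem,
$$\|(1+\lambda|\cdot|)g_\lambda\|_2\le C\kappa^{n/2-1}\qquad(\lambda\ge2).$$
Summing over the balls $B(x,2^j/\lambda)$, $j\ge0$, gives
$$\|(1+\lambda|x-\cdot|)^{-1}f\|_2\le C\lambda^{-1/2}\kappa^{-n/2}\|f\|_Y.$$
By Cauchy–Schwarz, $\|g_\lambda*f\|_\infty\le C\kappa^{-1}\lambda^{-1/2}\|f\|_Y$. Summing over $\lambda$ proves (8). ∎

From now on assume $\kappa\ge C_0(1+N)$, where $C_0\ge16$ is so large that $G_{\pm b}v_j$ has norm at most $1/2$ on $L^2(B)$ and on $Y$. Set
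$$V_1=G_bv_1,\qquad V_2=G_{-b}v_2,\qquad S_j=(I+V_j)^{-1}.$$
As operators on $Y$,
$$\|S_j\|\le2,\qquad\|S_j-I\|\le CN/\kappa,\qquad\|S_j-I+V_j\|\le CN^2/\kappa^2.\tag{9}$$
All these operators preserve $C(\overline B)$, since $G_{\pm b}$ is convolution with a locally integrable function.

For $\theta_1,\theta_2\in\Sigma$, the functions $\psi_1=e^{-b\cdot x}S_1e_{\theta_1}$ and $\psi_2=e^{b\cdot x}S_2e_{\theta_2}$ solve $(-\Delta+v_j-E)\psi_j=0$ in $B$. By (6) and (9),
$$\|\psi_j\|_{L^\infty(B)}\le C(1+N)\kappa^{(d-3)/2}e^{L|b|}.$$
Since $|E|+N\le C\kappa^2$, Caccioppoli's inequality gives $\|\psi_j\|_{H^1(D)}\le C\kappa\|\psi_j\|_{L^2(B)}\le C\kappa e^{L|b|}$.

For operators $A_1,A_2$ on $Y$, write
$$X[A_1,A_2]=\int_Bw\,(A_1e_{\theta_1})(A_2e_{\theta_2})\,dx.$$
Alessandrini's identity $\int_Dw\psi_1\psi_2=\int_{\partial D}\psi_1(\Phi_{v_2}-\Phi_{v_1})\psi_2$ now yields, for either choice of $\delta$,
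$$|X[S_1,S_2]|\le C(1+N)^2\kappa^\alpha e^{2L|b|}\delta.\tag{10}$$

## 3. The averaged error as an operator on $w$

Fix $\kappa$ and $|b|$. In the complex case choose $\omega$ uniformly in $S^{d-1}$. Then choose $\theta_1,\theta_2$ independently and uniformly in $\Sigma$. Let $\mathbb E$ denote expectation, and put
$$\Xi=-\kappa(\theta_1+\theta_2).$$

Let $\mathbb E_\xi$ denote conditional expectation given $\Xi=\xi$, for $0<|\xi|<2\kappa$. By orthogonal invariance, the conditional law is
$$\kappa\theta_{1,2}=-\xi/2\pm(\kappa^2-|\xi|^2/4)^{1/2}e',\qquad b=|b|e'',\tag{11}$$
where $(e',e'')$ is a uniformly distributed orthonormal pair in $\xi^\perp$.

The angle $\vartheta$ between $\theta_1$ and $-\theta_2$ has density proportional to $\sin^{n-1}\vartheta$. Hence $r=|\theta_1+\theta_2|=2\sin(\vartheta/2)$ has density proportional to $r^{n-1}(1-r^2/4)^{(n-2)/2}$. The law of $\Xi$ is rotation invariant, so its density on $\{|\xi|<2\kappa\}$ is $1/W$, where
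$$W(\xi)=c_{d,n}\,\kappa^n|\xi|^\ell\big(1-|\xi|^2/(4\kappa^2)\big)^{(2-n)/2}.$$

Let $1\le\mu\le\kappa/2$ and $\phi\in\{\chi,\varphi\}$. For a bounded random variable $X$, define
$$\mathcal RX(y)=(2\pi)^{-d}\int\phi(\xi/\mu)e^{i\xi\cdot y}\,\mathbb E_\xi X\,d\xi=(2\pi)^{-d}\,\mathbb E\big[W(\Xi)\phi(\Xi/\mu)e^{i\Xi\cdot y}X\big].\tag{12}$$
Since $X[I,I]=\hat w(\Xi)$, the function $\mathcal RX[I,I]$ equals $P_\mu w$ if $\phi=\chi$, and $(P_\mu-P_{\mu/2})w$ if $\phi=\varphi$. The Hausdorff–Young and Hölder inequalities give
$$\|\mathcal RX\|_{L^p(B)}\le C\mu^{d\gamma}\sup|X|.\tag{13}$$

**Lemma 6.** Let $A_1,A_2$ be operators on $Y$ that preserve $C(\overline B)$ and have norms at most $a_1,a_2$. They may depend measurably on $b$, but not on $\theta_1,\theta_2$. Then, for $1\le p\le\infty$ and every $w\in L^p(B)$,
$$\|\mathcal RX[A_1,A_2]\|_{L^p(B)}\le C\mu^{\ell\gamma}a_1a_2\|w\|_p.$$
For $p=2$, this bound and (13) hold with $L^2(\mathbb R^d)$ on the left.

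*Proof.* We have $\int(A_je_\theta)g(\theta)\,d\theta=A_j\mathcal Eg$. By (6),
$$\|A_j\mathcal Eg\|_{L^2(B)}\le Ca_j\kappa^{-n/2}\|g\|_2.\tag{14}$$
Also $|A_j\mathcal Eg(x)|\le Ca_j\|g\|_2$ for each $x\in B$. By duality,
$$\sup_{x\in B}\int_\Sigma|A_je_\theta(x)|^2\,d\theta\le Ca_j^2.\tag{15}$$
Write $X=X[A_1,A_2]$.

*The case $p=2$.* For fixed $b$ and $\theta_2$, the dual of (14) gives
$$\int|X|^2\,d\theta_1\le Ca_1^2\kappa^{-n}\|w\,A_2e_{\theta_2}\|_2^2.$$
Integrating in $\theta_2$ and using (15), we get $\mathbb E|X|^2\le Ca_1^2a_2^2\kappa^{-n}\|w\|_2^2$. By Plancherel's theorem and Jensen's inequality,
$$\|\mathcal RX\|_2^2\le C\int_{|\xi|\le2\mu}\mathbb E_\xi|X|^2\,d\xi\le C\kappa^n\mu^\ell\,\mathbb E|X|^2\le C\mu^\ell a_1^2a_2^2\|w\|_2^2.$$

*The cases $p=1,\infty$.* We have $\|W\phi(\cdot/\mu)\|_{\mathcal W}\le C\kappa^n\mu^\ell$. For $\phi=\varphi$ this follows by scaling, and for $\phi=\chi$ by summing over dyadic shells. Write
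$$W(\xi)\phi(\xi/\mu)=\int H(z)e^{i\xi\cdot z}\,dz,\qquad\|H\|_1\le C\kappa^n\mu^\ell.$$
Put $h_y(\theta)=e^{-i\kappa\theta\cdot y}$ and $U_j(x,y)=A_j\mathcal Eh_y(x)$. Given $b$, the variables $\theta_1,\theta_2$ are independent, so (12) becomes
$$\mathcal RX(y)=(2\pi)^{-d}\int H(z)\;\mathbb E\int_BU_1(x,y+z)U_2(x,y+z)\,w(x)\,dx\,dz .$$

By (14), $\|U_j(\cdot,y)\|_{L^2(B)}\le Ca_j\kappa^{-n/2}$ for every $y$. For fixed $x$, the function $U_j(x,y)$ is the value at $-y$ of $\mathcal E$ applied to $\theta\mapsto A_je_\theta(x)$. So (5) and (15) give $\|U_j(x,\cdot)\|_{L^2(B+z)}\le Ca_j\kappa^{-n/2}$ for every $z$.

By Cauchy–Schwarz, the kernel $U_1U_2$ has $L^1$ norm at most $Ca_1a_2\kappa^{-n}$ in each variable separately. It therefore defines an operator of at most that norm on $L^1(B)$ and on $L^\infty(B)$. Integrating against $|H|$ proves the claim for $p=1,\infty$.

The remaining cases follow from the Riesz–Thorin theorem, with $A_1,A_2$ held fixed. ∎

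Since $X[S_1,S_2]-X[I,I]=X[S_1-I,S_2]+X[I,S_2-I]$, Lemma 6 and (9) give, for $\phi=\chi$,
$$\|P_\mu w-\mathcal RX[S_1,S_2]\|_{L^p(B)}\le C\,\frac{N\mu^{\ell\gamma}}{\kappa}\,\|w\|_p.\tag{16}$$
When $\ell\gamma\le1$, this allows $\mu$ to be proportional to $\kappa$. That covers $p=2$, and every $p$ for the real family. The next section handles the remaining situation.

## 4. Cancellation in the first-order term

In this section $E\ge0$ and $\phi=\varphi$. Let $\mu\ge1$ and $K\ge2$, and suppose that
$$\sigma:=K\mu\ge\max\big(2\sqrt E,\ C_0(1+N)\big).$$
Fix $0\le\beta\in C_c^\infty(1,2)$ with $\int\beta=1$. For $t\in(1,2)$ use the complex family with $|b|=t\sigma$ and $\kappa^2=E+t^2\sigma^2$. Let $\overline{\mathcal R}X$ be the average of $\mathcal RX$ against $\beta(t)\,dt$.

**Lemma 7.** For $1\le p\le\infty$,
$$\|\overline{\mathcal R}X[V_1,I]\|_{L^p(B)}+\|\overline{\mathcal R}X[I,V_2]\|_{L^p(B)}\le C\,\frac{NK^{d+1}}{\mu}\,\|w\|_p.$$

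*Proof.* The map $(b,\theta_1,\theta_2)\mapsto(-b,\theta_2,\theta_1)$ preserves the law, so it suffices to treat the first term.

*Step 1: the bilinear symbol.* Write $\eta'=\xi-\eta$. Given $\Xi=\xi$,
$$X[V_1,I]=(2\pi)^{-d}\int\frac{\hat v_1(\eta)\,\hat w(\eta')}{Q_b(\eta+\kappa\theta_1)}\,d\eta .$$
By (11),
$$Q_b(\eta+\kappa\theta_1)=-\eta\cdot\eta'+2\sigma\big(\sqrt{t^2+\nu}\;e'\cdot\eta+it\,e''\cdot\eta\big),\qquad\nu:=\frac{E-|\xi|^2/4}{\sigma^2}.$$
For $|\xi|\le2\mu$ we have $|\nu|\le1/4$.

Let $\eta_\perp$ be the projection of $\eta$ onto $\xi^\perp$. The pair $(e'\cdot\eta,e''\cdot\eta)$ has the law of $|\eta_\perp|(\zeta_1,\zeta_2)$, where $\zeta$ is uniform on $S^{d-2}$. Let $t$ have density $\beta$, independently of $\zeta$, and put
$$Z=\sqrt{t^2+\nu}\,\zeta_1+it\zeta_2,\qquad F(a,z,\nu)=\mathbb E\,\frac1{a+|z|Z}\quad\text{for }(a,z)\in(\mathbb R\times\mathbb R^d)\setminus\{0\}.$$
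Then
$$\overline{\mathcal R}X[V_1,I](y)=(2\pi)^{-2d}\iint e^{i(\eta+\eta')\cdot y}\,\mathfrak m(\eta,\eta')\,\hat v_1(\eta)\hat w(\eta')\,d\eta\,d\eta',\tag{17}$$
where $\mathfrak m=\varphi(\xi/\mu)\,F(-\eta\cdot\eta',\,2\sigma\eta_\perp,\,\nu)$. The use of Fubini's theorem is justified in Step 2. Since $\eta'_\perp=-\eta_\perp$, the symbol $\mathfrak m$ is symmetric in $\eta$ and $\eta'$.

*Step 2: smoothness of $F$.* The vector $x=t\zeta\in\mathbb R^{d-1}$ has a smooth density, compactly supported in the shell $1<|x|<2$. On this shell consider the map
$$x\mapsto\big(x_1\sqrt{1+\nu/|x|^2},\,x_2,\dots,x_{d-1}\big).$$
It maps concentric spheres bijectively to strictly nested ellipsoids. Its Jacobian is
$$\frac{1+\nu(|x|^2-x_1^2)/|x|^4}{\sqrt{1+\nu/|x|^2}}>0.$$
So it is a diffeomorphism onto its image, and it depends smoothly on $\nu$.

The variable $Z$ consists of the first two coordinates of the image point; here we use $d-1\ge2$. Hence $Z$ has an even density $f_\nu\in C_c^\infty(\{|Z|<3\})$ on $\mathbb C$, jointly smooth in $Z$ and $\nu$.

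For $z\ne0$,
$$F(a,z,\nu)=|z|^{-1}\int_{\mathbb C}f_\nu(Z-a/|z|)\,Z^{-1}\,d^2Z,$$
which is smooth because $1/Z$ is locally integrable. For $|z|<|a|/3$, evenness of $f_\nu$ gives the convergent series
$$F(a,z,\nu)=\sum_{j\ge0}a^{-2j-1}|z|^{2j}\int_{\mathbb C} Z^{2j}f_\nu\,d^2Z,$$
which is also smooth. Since $F$ is homogeneous of degree $-1$ in $(a,z)$, we conclude that
$$|\nabla_{a,z}^i\partial_\nu^jF|\le C_{ij}\,|(a,z)|^{-1-i}\qquad(|\nu|\le1/4).\tag{18}$$

Because $2\sigma\ge|\xi|$ and $|\xi||\eta_\perp|=|\eta\wedge\eta'|$,
$$|(-\eta\cdot\eta',\,2\sigma\eta_\perp)|^2\ge(\eta\cdot\eta')^2+|\eta\wedge\eta'|^2=|\eta|^2|\eta'|^2.\tag{19}$$
Boundedness and compact support of $f_\nu$ also give $\mathbb E\big|a+|z|Z\big|^{-1}\le C|(a,z)|^{-1}$. Together with (19) and $\hat v_1,\hat w\in L^2\cap L^\infty$, this shows that the integrals leading to (17) converge absolutely.

*Step 3: dyadic decomposition.* Consider first the part $\mathfrak m\,\chi(\eta/|\eta'|)$, on whose support $|\eta|\le2|\eta'|$. Split it into the pieces
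$$\mathfrak m_\lambda=\mathfrak m\,\chi(\eta/|\eta'|)\,\varphi(\eta/\lambda),\qquad\lambda\in2^{\mathbb Z}.$$
On the support of $\mathfrak m_\lambda$ we have $|\xi|\asymp\mu$, $|\eta|\asymp\lambda$ and $|\eta'|\asymp\lambda+\mu$.

Use the variables $(\xi/\mu,\eta/\lambda)$, which range over a fixed bounded subset of $\mathbb R^{2d}$. In these variables, all derivatives of $(-\eta\cdot\eta',2\sigma\eta_\perp)$ are $O(K\lambda(\lambda+\mu))$. All derivatives of $\nu$ and of the cutoffs are $O(1)$. By (18), (19) and the chain rule, the derivatives of $\mathfrak m_\lambda$ of order $j$ are $O(K^j/(\lambda(\lambda+\mu)))$. Taking $j\le d+1$ gives
$$\|\mathfrak m_\lambda\|_{\mathcal W}\le\frac{CK^{d+1}}{\lambda\mu}.$$

The contribution of $\mathfrak m_\lambda$ to (17) therefore has the form
$$\iint H_\lambda(x,x')\,v_1(y-x)\,w(y-x')\,dx\,dx',\qquad\|H_\lambda\|_1\le\frac{CK^{d+1}}{\lambda\mu}.$$
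Its $L^p$ norm is at most $\|H_\lambda\|_1N\|w\|_p$, and these bounds are summable over $\lambda\ge1$. For $\lambda<1$ we may replace $v_1$ by $P_{2\lambda}v_1$, and $\|P_{2\lambda}v_1\|_\infty\le C\lambda^dN$. So these pieces are summable too.

On the remaining part of $\mathfrak m$ we have $|\eta'|\le|\eta|$, and we exchange the roles of $\eta$ and $\eta'$. For $\lambda<1$ we now use $\|P_{2\lambda}w\|_\infty\le C\lambda^d\|w\|_1\le C\lambda^d\|w\|_p$ and the inclusion $L^\infty(B)\subset L^p(B)$. ∎

Now expand to second order:
$$\begin{aligned}X[S_1,S_2]-X[I,I]={}&-X[V_1,I]-X[I,V_2]+X[S_1-I,S_2-I]\\&+X[S_1-I+V_1,I]+X[I,S_2-I+V_2].\end{aligned}$$
Apply Lemma 7 to the first two terms. Apply Lemma 6 and (9) to the other three, noting that $\kappa\ge K\mu$. This gives
$$\|(P_\mu-P_{\mu/2})w-\overline{\mathcal R}X[S_1,S_2]\|_{L^p(B)}\le C\Big(\frac{NK^{d+1}}\mu+\frac{N^2\mu^{2\gamma-2}}{K^2}\Big)\|w\|_p.\tag{20}$$

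## 5. Proofs of the stability estimates

### Proof of Theorem 1

Put $\mathcal D=(1+N)^2R^{d\gamma}\Lambda^\alpha e^{2L\rho}\delta$. Since $w$ is supported in $B$, it suffices to show that
$$\|P_Rw\|_{L^p(B)}\le C\mathcal D+\tfrac12\|w\|_p.\tag{21}$$

**Case (a).** If $\rho\ge\Lambda/2$, use the complex family with $|b|=\rho$ and $\kappa=\Lambda$. This is allowed because $\rho^2\le2\Lambda^2$. Otherwise use the real family, for which $\kappa=\sqrt E\in[\Lambda/2,\Lambda]$.

For small $c$, the hypothesis $1\le R\le c\Lambda/(1+N)$ ensures that $\kappa\ge\max(2R,C_0(1+N))$. Estimates (10), (13) and (16) with $\mu=R$, in their $L^2(\mathbb R^d)$ versions, give
$$\|P_Rw\|_{L^2(\mathbb R^d)}\le C\mathcal D+C\,\frac{NR}{\Lambda}\,\|w\|_2.\tag{22}$$
This implies (21) when $c$ is small.

**Cases (b) and (c).** We use a different family on each frequency shell. Let $K$ and $\mu_*$ be parameters, chosen at the end, such that
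$$K\ge8,\qquad\mu_*\ge C_0(1+N),\qquad\Lambda\ge K\mu_*,\qquad R\le\Lambda/(4K).\tag{23}$$
Put $\bar\mu=\max(\mu_*,2\sqrt E/K)$. Let $J\ge0$ be the least integer with $\mu_0:=2^{-J}R\le2\bar\mu$, and put $\mu_j=2^j\mu_0$. Then $\mu_0\ge1$, and $\mu_0>\bar\mu$ if $J\ge1$. We have
$$P_R=P_{\mu_0}+\sum_{j=1}^J(P_{\mu_j}-P_{\mu_j/2}).$$

*The low block.* If $\bar\mu=2\sqrt E/K$, use the real family, with $\kappa=\sqrt E=K\bar\mu/2$. The coefficient of $\|w\|_p$ in (16) is then at most $CN\mu_*^{\gamma-1}/K$.

Otherwise $\bar\mu=\mu_*$ and $\sqrt E\le\Lambda/2$. Use the complex family with $|b|=\rho$ and $\kappa=\Lambda$. The coefficient in (16) is then at most $CN\mu_*^2/\Lambda$. In both situations $\kappa\ge\max(2\mu_0,C_0(1+N))$, as required.

*The shells.* For $1\le j\le J$, set
$$K_j=K\,2^{\min(j,\,J-j)/(2d+2)},\qquad\sigma_j=K_j\mu_j.$$
Then $2\sqrt E\le K\bar\mu\le\sigma_j\le KR\le\Lambda/4$. So (20) applies with $\mu_j$ and $K_j$. Moreover $\sqrt E\le\Lambda/8$, which gives $2\sigma_j\le\Lambda/2\le\rho$. The errors are summable:
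$$\sum_jK_j^{-2}\le CK^{-2},\qquad\sum_j\frac{K_j^{d+1}}{\mu_j}\le\frac{K^{d+1}}{\mu_*}\sum_j2^{-j/2}.$$

*Conclusion.* Every family used has $|b|\le\rho$ and $\kappa\le\Lambda$. By (10) and (13), the data terms therefore sum to at most $C\mathcal D$. We obtain
$$\|P_Rw\|_{L^p(B)}\le C\mathcal D+C\bigg(\frac{N\mu_*^{\gamma-1}}K+\Big(\frac{N\mu_*^{\gamma-1}}K\Big)^2+\frac{NK^{d+1}}{\mu_*}+\frac{N\mu_*^2}\Lambda\bigg)\|w\|_p.$$

In case (b), take $K=C_1(1+N)$ and $\mu_*=C_2(1+N)K^{d+1}$ with $C_1,C_2$ large. This makes the first three terms small. The hypotheses of (b), with suitable constants, make the last term small and imply (23).

In case (c) we have $\gamma<1$. Take $K=8$, then $\mu_*$ large depending on $N$ and $p$, and then $\Lambda_0$ large.

In both cases (21) follows. ∎

### Proof of Corollary 2

For $\delta\le1$ we have $e^{2L\rho}\delta=(1+3\delta)^{1-\tau}\delta^\tau\le4\delta^\tau$. So (2) holds with $\delta^\tau$ in place of $e^{2L\rho}\delta$. For $\delta>1$ the same inequality is trivial, because $\|w\|_p\le CN$.

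(i) For $R>1$, use case (a) and $\|w-P_Rw\|_2\le R^{-m}\|w\|_{H^m}$. For $R\le1$, use $\|w\|_2\le\|w\|_{H^m}$.

(ii) By Hölder's inequality on $D$, the case $q>p$ follows from the case $p=q$. For $q\le p$, the embedding $B^m_{q,\infty}\subset B^s_{p,\infty}$ gives
$$\|w\|_p+R^s\|w-P_Rw\|_p\le C'\|w\|_{B^m_{q,\infty}}\qquad(R\ge1).$$
Integrating $|\hat w|$ gives the same bound with $p=\infty$, $s=m-d$ and the $W^m$ norm.

If $\Lambda\ge C(1+N)^{2d+5}$ with $C$ large, apply case (b) with $R=c\Lambda/(1+N)$. Otherwise (4) follows from the bound on $\|w\|_p$ just stated. ∎

### Proof of Corollary 4

Since $w$ is supported in $B$, we have $\hat w=\hat w*h$ for a fixed Schwartz function $h$. By Cauchy–Schwarz,
$$|\hat w(k)|^2\le C\int|\hat w(\xi)|^2(1+|k-\xi|)^{-d-2}\,d\xi .$$
Sum over $k\in\mathbb Z^d$ with $|k|\le R/2$, and split the integral at $|\xi|=R$. This gives
$$\sum_{|k|\le R/2}|\hat w(k)|^2\le C\|P_Rw\|_2^2+CR^{-2}\|w\|_2^2.$$

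Apply (22) with $\rho=\Lambda=C_3(1+N)R$, and use Parseval's identity on the cube. When $C_3$ and $R$ exceed fixed constants, the terms containing $\|w\|_2$ can be absorbed. What remains is
$$\|w\|_2\le C'\big(e^{C'R}\delta+e^{-aR/4}\big).$$
For small $\delta$, choose $R$ so that the two terms are equal. For other $\delta$, use $\|w\|_2\le CN$. ∎

## 6. Proof of Theorem 3

In this section constants may depend on $d,m,p,q,\varepsilon_0$. Let $B'=B(0,1/4)$, and let $H$ be the Dirichlet realization of $-\Delta$ in the unit ball. Put
$$k=\big\lceil C_4\big(\sqrt E+\ln(3+\varepsilon^{-1})\big)\big\rceil$$
with $C_4$ large.

### Reduction to harmonics of degree less than $k$

Let $v$ be supported in $B'$, with $\|v\|_\infty\le\varepsilon_0/2$. Then $H\pm v-E$ is invertible.

Let $f$ be an $L^2$-normalized spherical harmonic of degree $l$. Let $u_f^v$ be the solution of $(-\Delta+v-E)u=0$ with boundary value $f$. Then
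$$u_f^0=r^lf+E(H-E)^{-1}(r^lf),\qquad u_f^v=\sum_{j\ge0}\big(-(H-E)^{-1}v\big)^ju_f^0.\tag{24}$$
Consequently $\|u_f^v\|_{L^2(B')}\le2\|u_f^0\|_{L^2(B')}\le C(1+E)$.

Suppose $l\ge k$, so that $l\ge2\sqrt E$. Write $u_f^0=h(r)f$, where $h(0)=0$ and $h(1)=1$. The function $h$ is annihilated by
$$-\partial_r^2-\frac{d-1}r\,\partial_r+\frac{l(l+d-2)}{r^2}-E.$$
This operator has a positive zeroth-order coefficient on $(0,1]$, and $r^{l/2}$ is a supersolution. The maximum principle gives $|h|\le r^{l/2}$. Hence $\|u_f^v\|_{L^2(B')}\le C2^{-l}$.

Let $f'$ be a second normalized harmonic, of degree $l'$. By Alessandrini's identity,
$$\Gamma(f,f'):=\int_{\partial D}f'\,(\Phi_v-\Phi_{-v})f=2\int_{B'}v\,u_f^v\,u_{f'}^{-v}.\tag{25}$$
So $|\Gamma(f,f')|\le C(1+E)2^{-\max(l,l')}$ whenever $\max(l,l')\ge k$.

Suppose now that
$$\Gamma(f,f')=0\quad\text{whenever }l,l'<k.\tag{26}$$
The dimensions of the spaces of spherical harmonics, and the sup norms of their normalized elements, grow polynomially in the degree. The integral kernel of $\Phi_v-\Phi_{-v}$ is therefore bounded by
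$$C(1+E)\sum_{l\ge k}l^C2^{-l}\le Ce^{-k/2}.$$
For large $C_4$, both operator norms are then at most $\varepsilon$.

It remains to construct $v$ satisfying (26), together with
$$\|v\|_\infty\le Cc_0,\qquad\|\nabla^iv\|_q\le C_ic_0k^{i-m}\quad(i\ge0),\qquad\|v\|_p\ge c\,c_0k^{-s},\tag{27}$$
where $c_0>0$ is a small constant. By interpolation, (27) gives $\|v\|_{B^m_{q,1}}\le Cc_0$. So all the required bounds hold once $c_0$ is small.

### The case $q\ge p$: real radial potentials

Choose smooth radial functions $0\le\beta_j\le1$, for $1\le j\le2k$, with disjoint supports in $\{1/8<|x|<1/4\}$ and
$$\|\nabla^i\beta_j\|_\infty\le C_ik^i,\qquad\int\beta_j\ge c/k.$$

Identify $S^k$ with the unit sphere in the space of real polynomials of degree at most $k$. For each $P\in S^k$, at least $k$ of the numbers $P(1),\dots,P(2k)$ are nonzero. So the $k$-th largest of their absolute values is a positive continuous function of $P$. Let $t_0>0$ be its minimum, and set
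$$a_j(P)=\max\big(-1,\min(1,P(j)/t_0)\big),\qquad v_P=c_0k^{-m}\sum_{j=1}^{2k}a_j(P)\beta_j.$$
The map $P\mapsto v_P$ is continuous and odd. At least $k$ of the coefficients $a_j(P)$ equal $\pm1$. Hence every $v_P$ satisfies (27) with $s=m$.

Since $v_P$ is real and radial, $\Phi_{v_P}-\Phi_{-v_P}$ acts on harmonics of degree $l$ as multiplication by a real number $\lambda_l(P)$. The map
$$(\lambda_0,\dots,\lambda_{k-1}):S^k\to\mathbb R^k$$
is continuous and odd. By the Borsuk–Ulam theorem it has a zero $P$. The potential $v=v_P$ satisfies (26).

### The case $q<p$: concentrated potentials

We use a concentrated version of Mandache's example with one-sided angular spectrum. Write $x_1+ix_2=r_1e^{i\vartheta}$ and $x''=(x_3,\dots,x_d)$. With $\beta$ as in Section 4, put
$$F_k(\vartheta)=\frac1k\sum_{j\in\mathbb Z}\beta\Big(\frac j{2k}\Big)e^{ij\vartheta},\qquad v=c_0k^{d/q-m}\,\chi\big(k\,|(r_1-\tfrac18,\,x'')|\big)\,F_k(\vartheta).$$
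For large $C_4$, this function is smooth and supported in $B'$.

Poisson summation gives $|F_k^{(i)}(\vartheta)|\le C_ik^i(1+k|\vartheta|)^{-2}$ for $|\vartheta|\le\pi$. Also $F_k(0)\to2$ as $k\to\infty$, so $|F_k(\vartheta)|\ge c$ for $|\vartheta|\le c/k$. These bounds and the assumption $m\ge d/q$ give (27) with $s=m-d/q+d/p$.

All Fourier modes of $v$ in $\vartheta$ have frequency greater than $2k$. A spherical harmonic of degree less than $k$ has only frequencies greater than $-k$. Since $H$ commutes with rotations, (24) shows that the same is true of $u_f^{\pm v}$.

For $l,l'<k$, the integrand on the right of (25) therefore has only positive frequencies in $\vartheta$, and its integral vanishes. This proves (26). ∎

## References

[A] G. Alessandrini, *Stable determination of conductivity by boundary measurements*, Appl. Anal. 27 (1988), 153–172.

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.

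[CJLT] L. Chen, Y. Jiang, H. Liu, L. Tao, *Determining $W^{1,n}$ conductivities for Calderón's problem in $\mathbb R^n$*, arXiv:2610.01529.

[F] L. D. Faddeev, *Growing solutions of the Schrödinger equation*, Dokl. Akad. Nauk SSSR 165 (1965), 514–517.

[HT] B. Haberman, D. Tataru, *Uniqueness in Calderón's problem with Lipschitz conductivities*, Duke Math. J. 162 (2013), 497–516.

[I] M. I. Isaev, *Instability in the Gel'fand inverse problem at high energies*, arXiv:1206.2328.

[IN12] M. I. Isaev, R. G. Novikov, *Energy and regularity dependent stability estimates for the Gel'fand inverse problem in multidimensions*, J. Inverse Ill-Posed Probl. 20 (2012), 313–325.

[IN14] M. I. Isaev, R. G. Novikov, *Effectivized Hölder-logarithmic stability estimates for the Gel'fand inverse problem*, Inverse Problems 30 (2014), 095006; arXiv:1404.0342.

[INUW] V. Isakov, S. Nagayasu, G. Uhlmann, J.-N. Wang, *Increasing stability of the inverse boundary value problem for the Schrödinger equation*, Contemp. Math. 615 (2014), 131–141.

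[KRS] H. Koch, A. Rüland, M. Salo, *On instability mechanisms for inverse problems*, Ars Inveniendi Analytica (2021, revised 2025); arXiv:2012.01855.

[KUW] P.-Z. Kow, G. Uhlmann, J.-N. Wang, *Optimality of increasing stability for an inverse boundary value problem*, arXiv:2102.11532.

[LST] T. Liimatainen, M. Salo, W. Trad, *Improved stability of low Fourier modes in inverse problems for potentials*, arXiv:2608.20673.

[M] N. Mandache, *Exponential instability in an inverse problem for the Schrödinger equation*, Inverse Problems 17 (2001), 1435–1444.

[N] R. G. Novikov, *New global stability estimates for the Gel'fand–Calderon inverse problem*, Inverse Problems 27 (2011), 015001.

[SU] J. Sylvester, G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987), 153–169.
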